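\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Hm}{\mathsf{H}_m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Matrix concentration for time-inhomogeneous Markov chains]
{An elementary proof of matrix concentration for time-inhomogeneous Markov chains}
\author{Claude}
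\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zanetti's Chernoff-type bound for sums of
Hermitian matrices driven by a time-inhomogeneous Markov chain of positive
Ollivier--Ricci curvature. Following a scheme of Rio, we differentiate the trace
exponential along the interpolated partial sums and apply Gr\"onwall's argument.
No inequality of Golden--Thompson or Lieb type is needed. The dimensional factor
improves from $m^{2-\pi/4}$ to $m$, and the constant in the variance proxy from
$192/\pi^2$ to $2$. The same method yields Zanetti's two companion bounds, one
logarithmic in the diameter and one under an inhomogeneous spectral gap, also with
better constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chernoff bounds are known both for scalar observables of a Markov
chain~\cite{Gillman,Lezaud,JO} and for sums of independent random
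matrices~\cite{AW,Tropp}. Handling dependence and noncommutativity together is
harder. Garg, Lee, Song and Srivastava~\cite{GLSS} did so for expander walks with a
multi-matrix Golden--Thompson inequality, which rests on the complex interpolation
method of~\cite{SBT}. Neeman, Shi and Ward~\cite{NSW} carried this approach over to
general state spaces.

Zanetti~\cite{Zanetti} recently treated chains whose kernels change with time.
Informally, suppose that the chain $(X_t)$ lives on a space of diameter $D$ and has
curvature $\kappa>0$ on average, in the sense of Ollivier~\cite{Ollivier}. Let the
observables $F_t$ be $L$-Lipschitz, with values in the $m\times m$ Hermitian
matrices. We prove that, for all $\varepsilon\ge0$,
\begin{equation}\label{eq:main}
\Pbb\Big(\lmax\Big(\sum_{t=1}^n\big(F_t(X_t)-\E F_t(X_t)\big)\Big)\ge n\varepsilon\Big)
\le m\exp\Big(-\frac{n\kappa\varepsilon^2}{4L^2D^2}\Big).
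\end{equation}
The main theorem of~\cite{Zanetti} is this inequality, under the same hypotheses,
with $m^{2-\pi/4}$ in place of $m$ and $384/\pi^2$ in place of $4$.

The proof in~\cite{Zanetti} starts from the multi-matrix Golden--Thompson inequality
and expands the resulting matrix product by a recursion in the style of
Lezaud~\cite{Lezaud}. It then tracks the Lipschitz constants of the nested
remainders and sums an exponentially tilted series, for small values of the Laplace
parameter $s$. We need none of these steps. We let the partial sum $S(u)$ grow
linearly between integer times. The derivative of $\E\tr e^{sS(u)}$ is $s$ times the
correlation between the current summand and $e^{sS(u)}$. Writing $e^{sS(u)}$ as the
integral of its own derivative splits this correlation into one contribution from
each earlier time. Curvature is applied only to the observable itself, and shows
that these contributions are summable. The result is a linear differential
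inequality, valid for every $s\ge0$.

The other two main results of~\cite{Zanetti} follow from the same computation.
Theorem~\ref{thm:log} gives a variance proxy that is logarithmic in the diameter. We
obtain it under average curvature, whereas \cite{Zanetti} requires a uniform lower
bound. Theorem~\ref{thm:spec} replaces curvature by the inhomogeneous spectral gap
of Saloff-Coste and Z\'u\~niga~\cite{SCZ}.

\medskip
\noindent\textbf{Additional related work.}
The scheme of interpolating a sum, expanding a derivative back along the past, and
inserting conditional expectations is not ours. It comes from the moment
inequalities of Rio~\cite[Chapter~2]{Rio} and of Dedecker and Doukhan~\cite{DD}. The
closest argument we know is that of Dedecker and
Merlev\`ede~\cite[Theorem~2.1]{DM}, who apply the scheme to powers of the norm in
smooth Banach spaces. Our contribution is to run it on the trace exponential, where
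it closes with one linear inequality, and to observe that this proves the results
of~\cite{Zanetti}. Elementary estimates on the increments of the trace exponential
are familiar from the method of exchangeable pairs~\cite{MJCFT}, and
Tropp~\cite{Tropp26} applies Lindeberg's method to this function for independent
sums.

For homogeneous ergodic chains, Peng, Xin and Zhang~\cite{PXZ} derive matrix
inequalities from the Poisson equation. For stationary chains with a spectral gap,
Kachaiev~\cite{Kachaiev} has shortened the proof of the Hoeffding inequality
of~\cite{NSW}, still by way of the multi-matrix Golden--Thompson inequality. The
bounds of~\cite{NSW,Kachaiev} do not involve the Frobenius norm, and
Theorem~\ref{thm:spec} does not recover them.

\section{Preliminaries}

\subsection{Notation}

Let $(X_t)_{t\ge0}$ be a Markov chain on a measurable space $\Omega$, with arbitrary
initial law $\mu_0$, whose step from time $t-1$ to time $t$ has kernel $P_t$. We write
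$\mu_t$ for the law of $X_t$ and $P_{k+1:t}=P_{k+1}\cdots P_t$. Empty products of
kernels are the identity, and empty products of numbers equal $1$. Kernels and
measures act entrywise on matrix-valued functions. Thus, for bounded measurable $G$
and $k\le t$,
\begin{equation}\label{eq:markov}
\E[G(X_t)\mid X_0,\dots,X_k]=P_{k+1:t}G(X_k),
\qquad \mu_k(P_{k+1:t}G)=\mu_t(G).
\end{equation}

The space of $m\times m$ Hermitian matrices is $\Hm$. The operator and Frobenius
norms are $\|\cdot\|_\op$ and $\|\cdot\|_\Fr$, and $\|G\|_\infty=\sup_x\|G(x)\|_\op$.
The observables are measurable maps $F_t\colon\Omega\to\Hm$, and we set
\[
\tF_t=F_t-\mu_t(F_t),\qquad
\Delta_\op=\sup_{t,x,y}\|F_t(x)-F_t(y)\|_\op .
\]
In all our results $\Delta_\op$ is finite. We take it to be positive, since otherwise
every $\tF_t$ vanishes. Averaging $F_t(x)-F_t(y)$ over $y\sim\mu_t$ shows that
$\|\tF_t\|_\infty\le\Delta_\op$.

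\subsection{Proof outline and preliminary results}\label{sec:outline}

Fix $n\ge1$ and $s\ge0$. For real $u\in[0,n]$, define
\begin{align*}
S(u)&=\int_0^u\tF_{\lceil w\rceil}(X_{\lceil w\rceil})\,dw,
& Z(u)&=e^{sS(u)},\\
\varphi(u)&=\E\tr Z(u),
& M(u)&=\max_{0\le w\le u}\varphi(w).
\end{align*}
Then $S(n)=\sum_{t=1}^n(F_t(X_t)-\E F_t(X_t))$ is the sum we wish to control. The
path $Z$ is continuous, and smooth between integers. Both $Z$ and $Z'$ are bounded
by deterministic constants, so expectations commute with the derivatives and
integrals below.

All we need to know about the matrix exponential is the following standard lemma.

\begin{lemma}\label{lem:exp}
Let $A=A(u)$ be a continuously differentiable path in $\Hm$, and let $B\in\Hm$. Then
\[
\frac{d}{du}\tr e^{A}=\tr(A'e^{A})
\qquad\text{and}\qquad
\Big|\tr\Big(B\,\frac{d}{du}e^{A}\Big)\Big|\le\|B\|_\op\|A'\|_\op\tr e^{A}.
\]
\end{lemma}

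By the first statement, for non-integer $u$ and $t=\lceil u\rceil$,
\begin{equation}\label{eq:derivative}
\varphi'(u)=s\,\E\tr\big(\tF_t(X_t)Z(u)\big).
\end{equation}
The key step bounds correlations of this kind by the action of the kernels on the
observable.

\begin{proposition}\label{prop:corr}
Let $0<u\le n$ and $t=\lceil u\rceil$. If $G\colon\Omega\to\Hm$ is bounded and
measurable with $\mu_t(G)=0$, then
\[
\E\tr\big(G(X_t)Z(u)\big)\le
s\Delta_\op\sum_{k=1}^t\int_{k-1}^{\min\{k,u\}}
\E\big[\|P_{k+1:t}G(X_k)\|_\op\,\tr Z(w)\big]\,dw .
\]
\end{proposition}

A bound on $\varphi'$ becomes a tail bound through Gr\"onwall's argument and the
Laplace transform method of~\cite{AW}.

\begin{lemma}\label{lem:close}
Let $v>0$, $\varepsilon\ge0$ and $s=\varepsilon/v^2$. If
$\varphi'(u)\le\frac12s^2v^2M(u)$ for all non-integer $u\in(0,n)$, then
\begin{equation}\label{eq:tail}
\Pbb\Big(\lmax\Big(\sum_{t=1}^n\big(F_t(X_t)-\E F_t(X_t)\big)\Big)\ge n\varepsilon\Big)
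\le m\exp\Big(-\frac{n\varepsilon^2}{2v^2}\Big).
\end{equation}
\end{lemma}

\section{Main results}

\subsection{Regime (A): Positive curvature}

Here $(\Omega,d)$ is a Polish metric space. The Wasserstein distance $W_1(\mu,\nu)$
is the infimum of $\E\,d(U,V)$ over all couplings $(U,V)$ of $\mu$ and $\nu$. The
curvature of the $t$-th step is
\[
\kappa_t=1-\sup_{x\ne y}\frac{W_1(P_t(x,\cdot),P_t(y,\cdot))}{d(x,y)} .
\]
For a real Lipschitz function $f$, any coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$
satisfies $|P_tf(x)-P_tf(y)|\le\Lip(f)\,\E\,d(U,V)$. Hence
\begin{equation}\label{eq:lip}
\Lip(P_tf)\le(1-\kappa_t)\Lip(f).
\end{equation}
Our hypotheses are those of~\cite[Section~3.1]{Zanetti}.

\begin{assumption}[Average curvature]\label{ass:curv}
Each $\kappa_t$ lies in $[0,1]$, and for some $\kappa\in(0,1]$,
\[
1+\sum_{k=1}^t\prod_{\ell=k}^t(1-\kappa_\ell)\le\frac1\kappa
\qquad\text{for all }t\ge1 .
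\]
\end{assumption}

\begin{assumption}[Diameter]\label{ass:diam}
$D=\sup_{x,y}d(x,y)$ is finite.
\end{assumption}

\begin{assumption}[Lipschitz observables]\label{ass:lip}
For some $L>0$, we have $\|F_t(x)-F_t(y)\|_\op\le L\,d(x,y)$ for all $t,x,y$.
\end{assumption}

The last two assumptions give $\Delta_\op\le LD$. The main theorem is the precise
form of~\eqref{eq:main}.

\begin{theorem}\label{thm:curv}
Under Assumptions~\ref{ass:curv}--\ref{ass:lip}, inequality~\eqref{eq:tail} holds
for all $n\ge1$ and $\varepsilon\ge0$ with
\[
v^2=\frac{2L^2D^2}{\kappa}.
\]
\end{theorem}

Since $m\le m^{2-\pi/4}$ and $2<192/\pi^2$, this implies the main theorem
of~\cite{Zanetti}, which has prefactor $m^{2-\pi/4}$ and
$v^2=(192/\pi^2)L^2D^2/\kappa$. When $\Delta_\op$ is much smaller than $LD$, one can
do better.

\begin{theorem}\label{thm:log}
Under Assumptions~\ref{ass:curv}--\ref{ass:lip}, inequality~\eqref{eq:tail} holds
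for all $n\ge1$ and $\varepsilon\ge0$ with
\[
v^2=\frac{2\Delta_\op^2}{\kappa}\Big(1+\log\frac{LD}{\Delta_\op}\Big).
\]
\end{theorem}

The corresponding result of~\cite{Zanetti} has prefactor $m^{2-\pi/4}$ and constant
$3200/\pi^2$ instead of $2$. It assumes $\kappa_t\ge\kappa$ for every $t$, which
implies Assumption~\ref{ass:curv} by summing a geometric series.

\subsection{Regime (B): Inhomogeneous spectral gap}

Now $\Omega$ need not carry a metric. Write $\|f\|_{2,\mu}=\mu(|f|^2)^{1/2}$.
Following~\cite{SCZ}, let $\sigma_t$ be the least constant such that
\begin{equation}\label{eq:sigma}
\|P_tf\|_{2,\mu_{t-1}}\le\sigma_t\|f\|_{2,\mu_t}
\qquad\text{for all real $f\in L^2(\mu_t)$ with $\mu_t(f)=0$.}
\end{equation}

\begin{assumption}[Bounded oscillation]\label{ass:osc}
$\Delta_\Fr=\sup_{t,x,y}\|F_t(x)-F_t(y)\|_\Fr$ is finite.
\end{assumption}

\begin{assumption}[Average spectral gap]\label{ass:gap}
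For some $\lambda\in(0,1]$, we have
$\sum_{k=1}^{t+1}\prod_{\ell=k}^t\sigma_\ell\le1/\lambda$ for all $t\ge1$.
\end{assumption}

\begin{theorem}\label{thm:spec}
Under Assumptions~\ref{ass:osc} and~\ref{ass:gap}, inequality~\eqref{eq:tail} holds
for all $n\ge1$ and $\varepsilon\ge0$ with
\[
v^2=\frac{4\Delta_\op\Delta_\Fr}{\lambda}.
\]
\end{theorem}

In~\cite[Section~3.2]{Zanetti} the prefactor is $m^{2-\pi/4}$ and the constant is
$768/\pi^2$ instead of $4$.

\section{Proofs}

The proof of Theorem~\ref{thm:curv} is contained in Sections~\ref{sec:prelim-proofs}
and~\ref{sec:curv-proof}. The remaining two subsections concern only the companion
results.

\subsection{Preliminary results}\label{sec:prelim-proofs}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Integrating the derivative of $\theta\mapsto e^{\theta H}e^{(1-\theta)A}$ gives
$e^H-e^A=\int_0^1e^{\theta H}(H-A)e^{(1-\theta)A}\,d\theta$. Taking $H=A(u+h)$,
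dividing by $h$ and letting $h\to0$, we get Duhamel's formula
\[
\frac{d}{du}e^A=\int_0^1e^{\theta A}A'e^{(1-\theta)A}\,d\theta .
\]
Its trace is the first claim. For the second, fix $u$ and work in an orthonormal
basis in which $A$ is diagonal, with entries $a_i$. By convexity of the exponential,
\[
\big|\tr\big(Be^{\theta A}A'e^{(1-\theta)A}\big)\big|
\le\sum_{i,j}|B_{ji}|\,|A'_{ij}|\,\big(\theta e^{a_i}+(1-\theta)e^{a_j}\big).
\]
The rows and columns of a matrix have Euclidean length at most its operator norm. By
Cauchy--Schwarz, the sum of $|B_{ji}||A'_{ij}|$ over either index is therefore at
most $\|B\|_\op\|A'\|_\op$. So the right-hand side is at most
$\|B\|_\op\|A'\|_\op\tr e^A$. Integrate over $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Since $Z(0)$ is the identity and $\E\,G(X_t)=0$,
\[
\E\tr\big(G(X_t)Z(u)\big)
=\sum_{k=1}^t\int_{k-1}^{\min\{k,u\}}\E\tr\big(G(X_t)Z'(w)\big)\,dw .
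\]
For $k-1<w<k$, the matrix $Z'(w)$ is a function of $X_1,\dots,X_k$.
By~\eqref{eq:markov}, we may replace $G(X_t)$ in the integrand by
$B=P_{k+1:t}G(X_k)$. Now apply Lemma~\ref{lem:exp} to the path $sS(w)$, whose
derivative $s\tF_k(X_k)$ has norm at most $s\Delta_\op$. It gives
$\tr(BZ'(w))\le s\Delta_\op\|B\|_\op\tr Z(w)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Put $c=\frac12s^2v^2$ and $R(u)=m+c\int_0^uM(w)\,dw$. As $\varphi(0)=m$, the
hypothesis gives $\varphi\le R$. As $R$ is nondecreasing, also $M\le R$. Hence
$R'=cM\le cR$, and so $\varphi(n)\le R(n)\le me^{cn}$. Finally,
$e^{s\lmax(S(n))}\le\tr Z(n)$, so Markov's inequality yields
\[
\Pbb\big(\lmax(S(n))\ge n\varepsilon\big)\le e^{-sn\varepsilon}\varphi(n)
\le me^{-sn\varepsilon+cn}=me^{-n\varepsilon^2/(2v^2)}. \qedhere
\]
\end{proof}

\subsection{Regime (A): Proof of Theorem~\ref{thm:curv}}\label{sec:curv-proof}

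Let $s\ge0$, let $u\in(0,n)$ be a non-integer, and put $t=\lceil u\rceil$.
By~\eqref{eq:derivative} and Proposition~\ref{prop:corr} with $G=\tF_t$,
\begin{equation}\label{eq:key}
\varphi'(u)\le s^2\Delta_\op\,M(u)\sum_{k=1}^t\|P_{k+1:t}\tF_t\|_\infty .
\end{equation}
To bound the sum, write $\rho_{k,t}=\prod_{\ell=k+1}^t(1-\kappa_\ell)$. As
in~\cite{Zanetti}, we test against a unit vector $z\in\mathbb C^m$. The real function
$\langle z,\tF_tz\rangle$ is $L$-Lipschitz and has $\mu_t$-mean zero.
By~\eqref{eq:lip} and~\eqref{eq:markov}, the function
$\langle z,(P_{k+1:t}\tF_t)z\rangle$ is $L\rho_{k,t}$-Lipschitz and has $\mu_k$-mean
zero, so its absolute value is at most $LD\rho_{k,t}$ everywhere. Taking the supremum
over $z$, and using Assumption~\ref{ass:curv}, we obtain
\begin{equation}\label{eq:decay}
\|P_{k+1:t}\tF_t\|_\infty\le LD\rho_{k,t},
\qquad
\sum_{k=1}^t\rho_{k,t}=1+\sum_{k=2}^t\prod_{\ell=k}^t(1-\kappa_\ell)\le\frac1\kappa .
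\end{equation}
Since $\Delta_\op\le LD$, inequality~\eqref{eq:key} becomes
$\varphi'(u)\le s^2L^2D^2\kappa^{-1}M(u)$. Lemma~\ref{lem:close} applies with
$v^2=2L^2D^2/\kappa$. \qed

\begin{remark}
The Markov property served only to identify the conditional expectations
in~\eqref{eq:markov}. The same proof gives the tail bound in~\eqref{eq:tail}, with
$v^2=2\Delta\Gamma$, for the sum of any centred Hermitian matrices $Y_t$ adapted to a
filtration $(\mathcal F_t)$ such that $\|Y_t\|_\op\le\Delta$ and
$\sum_{k=1}^t\operatorname{ess\,sup}\|\E[Y_t\mid\mathcal F_k]\|_\op\le\Gamma$ for all
$t$.
\end{remark}

\subsection{Regime (A): Proof of Theorem~\ref{thm:log}}

Only the estimate of the sum in~\eqref{eq:key} changes. Fix $t$ and put
$a=LD/\Delta_\op\ge1$. Averaging does not increase $\|\cdot\|_\infty$,
so~\eqref{eq:decay} improves to
\[
\|P_{k+1:t}\tF_t\|_\infty\le\Delta_\op\min\{1,a\rho_{k,t}\}.
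\]
Let $x_0=0$ and $x_k=\kappa a\sum_{j=1}^k\rho_{j,t}$ for $1\le k\le t$. Since
$\rho_{j,t}=\rho_{j,k}\rho_{k,t}$, the second part of~\eqref{eq:decay} at time $k$
gives $x_k\le a\rho_{k,t}\le a$. Thus the interval $[x_{k-1},x_k]$ has length
$\kappa a\rho_{k,t}$ and lies in $[0,a\rho_{k,t}]$. It follows that
\[
\kappa\sum_{k=1}^t\min\{1,a\rho_{k,t}\}
\le\sum_{k=1}^t\int_{x_{k-1}}^{x_k}\min\{1,1/x\}\,dx
\le\int_0^a\min\{1,1/x\}\,dx=1+\log a .
\]
Now~\eqref{eq:key} gives $\varphi'(u)\le s^2\Delta_\op^2\kappa^{-1}(1+\log a)M(u)$,
and Lemma~\ref{lem:close} completes the proof. \qed

\subsection{Regime (B): Proof of Theorem~\ref{thm:spec}}

The event in~\eqref{eq:tail} is empty when $\varepsilon>\Delta_\op$, so assume
$\varepsilon\le\Delta_\op$. Since $\Delta_\op\le\Delta_\Fr$, the parameter
$s=\varepsilon/v^2$ satisfies $s\Delta_\op/\lambda\le1/2$.

The kernels now contract only in $L^2$, so we need an $L^2$ counterpart of $M$. For
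$0<w\le n$, let $h_w\colon\Omega\to[0,me^{sn\Delta_\op}]$ be a measurable function
with $h_w(X_{\lceil w\rceil})=\E[\tr Z(w)\mid X_{\lceil w\rceil}]$, and set
\[
N(u)=\sup_{0<w\le u}\|h_w\|_{2,\mu_{\lceil w\rceil}}<\infty .
\]
Let $u$, $t$ and $G$ be as in Proposition~\ref{prop:corr}. Conditioning each
integrand there on $X_k$ and applying Cauchy--Schwarz, we find
\begin{equation}\label{eq:corrL2}
\E\tr\big(G(X_t)Z(u)\big)
\le s\Delta_\op N(u)\sum_{k=1}^t\mu_k\big(\|P_{k+1:t}G\|_\op^2\big)^{1/2}.
\end{equation}
We use this twice, together with the bound
$\sum_{k=1}^t\prod_{\ell=k+1}^t\sigma_\ell\le1/\lambda$ from
Assumption~\ref{ass:gap}.

First take $G=\tF_t$, which satisfies $\|\tF_t(x)\|_\Fr\le\Delta_\Fr$ for all $x$. As
in~\cite{Zanetti}, we bound the operator norm by the Frobenius norm and
iterate~\eqref{eq:sigma} on the real and imaginary parts of each entry. The $k$-th
term of the sum in~\eqref{eq:corrL2} is then at most
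$\Delta_\Fr\prod_{\ell=k+1}^t\sigma_\ell$. By~\eqref{eq:derivative}, for non-integer
$u$,
\begin{equation}\label{eq:keyB}
\varphi'(u)\le s^2\Delta_\op\Delta_\Fr\lambda^{-1}N(u).
\end{equation}

Next take $G=gI_m$, where $g=h_u-\varphi(u)$, so that $\mu_t(g)=0$. The left-hand
side of~\eqref{eq:corrL2} equals $\mu_t(gh_u)=\|g\|_{2,\mu_t}^2$.
By~\eqref{eq:sigma}, the sum on the right is at most $\|g\|_{2,\mu_t}/\lambda$. Hence
$\|g\|_{2,\mu_t}\le s\Delta_\op\lambda^{-1}N(u)\le N(u)/2$, and
\[
\|h_u\|_{2,\mu_t}\le\varphi(u)+\|g\|_{2,\mu_t}\le M(u)+\tfrac12N(u).
\]
This holds for every $u\in(0,n]$, and both $M$ and $N$ are nondecreasing. Taking a
supremum gives $N\le M+N/2$, that is, $N\le2M$. Substituting in~\eqref{eq:keyB}, we
get $\varphi'(u)\le\frac12s^2v^2M(u)$, and Lemma~\ref{lem:close} applies. \qed

\end{document}
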